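\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}
\renewcommand{\mod}{\operatorname{mod}\nolimits}
\newcommand{\stmod}{\operatorname{\underline{mod}}\nolimits}
\newcommand{\add}{\operatorname{add}\nolimits}
\newcommand{\gldim}{\operatorname{gl.dim}\nolimits}
\newcommand{\repdim}{\operatorname{repdim}\nolimits}
\newcommand{\cx}{\operatorname{cx}\nolimits}
\newcommand{\ra}{\mathfrak{r}}
\newcommand{\La}{\Lambda}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Representation dimension and the complexity of cohomology classes}
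\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergh proved that for a selfinjective Artin algebra with finitely
generated cohomology, the dimension of the stable module category is
at least the maximal complexity of a module minus one. This bounds
the representation dimension from below. We give a short proof of his
theorem, without regular elements, prime ideals or dimension theory.
The only commutative algebra it needs is the ascending chain
condition.
\end{abstract}

\maketitle

\section{Introduction}

Auslander defined the representation dimension of an Artin algebra in
\cite{Auslander}, and showed that it is at most two precisely for the
algebras of finite representation type. The first examples where it
exceeds three were the exterior algebras treated by Rouquier in
\cite{Rouquier2}, by means of the dimension of the stable module
category. Bergh then found a general explanation. He showed in
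\cite[Theorem 3.1]{Bergh} that if a selfinjective algebra has finitely
generated cohomology, and $c$ is the largest complexity of its
modules, then its stable module category has dimension at least $c-1$.

Bergh's proof lowers the complexity of a module step by step, using
cohomology operators that are regular in high degrees, and ends with a
periodicity theorem for modules of complexity one. The simplest proof
we know of is that of Bergh, Iyengar, Krause and Oppermann
\cite[Theorem 4.2]{BIKO}, whose result covers more general
triangulated categories. It does not use periodicity. It chooses
filter-regular operators by means of associated primes and prime
avoidance, and it determines annihilators and supports for the
cohomology of the resulting Koszul objects. It then applies Krull's
height theorem and the equality of Krull dimension with rate of
growth.

Both proofs produce a long nonzero composition of ghost maps, that is,
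maps which a given generator does not detect. More recently, Letz
\cite[Lemma 2.3]{Letz} observed that an arbitrary operator gives rise
to a ghost map. To see that a composition of such maps is nonzero,
however, Letz needs a regular sequence, and so obtains a bound in
terms of depth. For derived categories of commutative rings, Mifune
\cite{Mifune} improves depth to Krull dimension by using big
Cohen--Macaulay algebras.

In this paper we prove Bergh's theorem by attaching a complexity to
cohomology classes. We show that any class can be multiplied by a
ghost in such a way that its complexity drops by at most one (Lemma
\ref{step}). If $n$ layers suffice to build the stable category, then
a product of $n$ ghosts has complexity zero, and therefore $c \le n$.
The ghost we use is that of Letz, in Mifune's dual form, but with a
larger exponent. What is new is that this exponent makes the estimate
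on complexity follow from the ascending chain condition alone. None of
the commutative algebra listed above is needed, and we never have to
determine the complexity or the support of the modules we construct.

\section{Representation dimension}

We fix a commutative Artin ring $k$ and a selfinjective Artin
$k$-algebra $\La$. We write $\ra$ for the radical of $\La$ and put
$S = \La / \ra$. All $\La$-modules are finitely generated, and $\Ext$
means $\Ext_{\La}$. Yoneda products are written as compositions, so
that $gf \in \Ext^*(X,Z)$ when $f \in \Ext^*(X,Y)$ and
$g \in \Ext^*(Y,Z)$. The \emph{representation dimension}
$\repdim \La$ is the least value of $\gldim \End_{\La}(M)$, where $M$
runs through the generator-cogenerators of $\mod \La$.

The stable category $\stmod \La$ is triangulated. Its shift is
$\Omega^{-1}$, and its triangles are, up to isomorphism, those induced
by short exact sequences. For a class $\mathcal{C}$ of objects, let
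$\langle \mathcal{C} \rangle$ be its closure in $\stmod \La$ under
shifts, finite direct sums and direct summands. For a module $M$, put
$\langle M \rangle_1 = \langle M \rangle$. For $n \ge 2$, put
$\langle M \rangle_n = \langle \mathcal{C} \rangle$, where
$\mathcal{C}$ consists of the objects $W$ admitting a triangle
$$A \to W \to B \to \Omega^{-1}A$$
with $A \in \langle M \rangle_{n-1}$ and $B \in \langle M \rangle$.
Following \cite{Rouquier1}, we define
$$\dim ( \stmod \La ) = \inf \{ n-1 \mid \stmod \La =
\langle M \rangle_n \text{ for some module } M \}.$$

Let us say that a homogeneous class $f \in \Ext^*(X,Y)$ \emph{kills} a
module $W$ if $\Ext^i(Y,W)f = 0$ for $i \gg 0$. The classes killing a
fixed module $M$ are the ghosts of the introduction. We need the
following form of the well known ghost lemma, cf.\
\cite[Lemma 4.11]{Rouquier1} and \cite[Lemma 2.1]{Bergh}.

\begin{lemma}\label{ghost}
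For $1 \le j \le n$, let $g_j \in \Ext^*(Y_{j-1},Y_j)$ be a
homogeneous class killing $M$. Then $g_n \cdots g_1$ kills every
module in $\langle M \rangle_n$.
\end{lemma}

\begin{proof}
The modules killed by a given class include the projective ones, since
these are injective. They are closed under finite direct sums and
direct summands, and also under $\Omega^{\pm 1}$, by dimension
shifting. Hence a class killing $\mathcal{C}$ kills
$\langle \mathcal{C} \rangle$, and this settles the case $n=1$.

For $n \ge 2$, put $f = g_{n-1} \cdots g_1$. It suffices to show that
$g_nf$ kills the middle term of an exact sequence
$$0 \to A \xrightarrow{\iota} W \xrightarrow{\pi} B \to 0$$
with $A \in \langle M \rangle_{n-1}$ and $B \in \langle M \rangle$.
Let $\theta \in \Ext^i(Y_n,W)$ with $i \gg 0$. Since $g_n$ kills $B$,
we have $\pi \theta g_n = 0$, so $\theta g_n = \iota \theta'$ for some
$\theta' \in \Ext^{i+|g_n|}(Y_{n-1},A)$. By induction $f$ kills $A$,
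and so $\theta g_n f = \iota \theta' f = 0$.
\end{proof}

The two dimensions are linked by the following classical inequalities,
in which $\ell \ell ( \La )$ is the Loewy length of $\La$. They play
no part in the proof of Theorem \ref{dimension}.

\begin{proposition}[Auslander, Rouquier]\label{classical}
If $\La$ is not semisimple, then
$$\dim ( \stmod \La ) + 2 \le \repdim \La \le \ell \ell ( \La ).$$
\end{proposition}

\begin{proof}
Auslander showed in \cite{Auslander} that
$2 \le \repdim \La \le \ell \ell ( \La )$. The remaining inequality is
\cite[Proposition 3.7]{Rouquier2}; as it is stated there over a field,
we recall the argument. Let $M$ be a generator-cogenerator whose
endomorphism ring has global dimension $m+2$, with $m \ge 0$. An
injective copresentation of a module $X$ exhibits $\Hom_{\La}(M,X)$ as
the kernel of a map between projective $\End_{\La}(M)$-modules, so its
projective dimension is at most $m$. Since $M$ is a generator, a
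projective resolution of length $m$ comes from an exact sequence
$$0 \to M_m \to \cdots \to M_0 \to X \to 0$$
with all $M_j \in \add M$. Therefore $X \in \langle M \rangle_{m+1}$.
\end{proof}

The \emph{rate of growth} of a graded $k$-module
$V = \bigoplus_{i \ge 0} V^i$ with components of finite length is
$$\gamma (V) = \inf \{ t \in \mathbb{N} \cup \{ 0 \} \mid
\ell_k (V^i) = O(i^{t-1}) \}.$$
Thus $\gamma (V) = 0$ if and only if $V^i = 0$ for $i \gg 0$. The
\emph{complexity} $\cx X$ of a module $X$ is the rate of growth of its
minimal projective resolution. By the horseshoe lemma, $\cx S$ is the
largest complexity of a $\La$-module. If $P_*$ is the minimal
projective resolution of $S$, then
$\Ext^i(S,S) = \Hom_{\La}(P_i,S)$. Up to bounded factors, this module
and $P_i$ both have length equal to the number of indecomposable
summands of $P_i$. Hence $\cx S = \gamma ( \Ext^*(S,S) )$.

We extend the notion of complexity to a homogeneous class
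$f \in \Ext^*(S,Y)$ by setting
$$\cx f = \gamma \left ( f \Ext^*(S,S) \right ).$$
In particular, the identity of $S$ satisfies $\cx 1_S = \cx S$.

\section{Finitely generated cohomology}

Throughout this section we impose the hypothesis of \cite{Bergh}.

\begin{assumption}[\textbf{Fg}]
We are given a commutative Noetherian graded $k$-algebra
$H = \bigoplus_{i \ge 0} H^i$, with each $H^i$ finitely generated over
$k$, and for each module $X$ a homomorphism
$\phi_X \colon H \to \Ext^*(X,X)$ of graded rings. For all modules $X$
and $Y$, we require that
\begin{enumerate}
\item[(i)] $\phi_Y(h) f = f \phi_X(h)$ for all $h \in H$ and
$f \in \Ext^*(X,Y)$;
\item[(ii)] with this product as $hf$, the $H$-module $\Ext^*(X,Y)$ is
finitely generated.
\end{enumerate}
\end{assumption}

By (i), Yoneda products are $H$-bilinear. We first record the standard
construction of the cone of an operator.

\begin{lemma}\label{cone}
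Let $Y$ be a module, and let $y \in H^d$ with $d \ge 1$. There is a
homomorphism $u \colon Y \to Z$ with the following properties.
\begin{enumerate}
\item[(a)] $yu = 0$ in $\Ext^d(Y,Z)$.
\item[(b)] If $v \in \Ext^i(X,Y)$ with $i > d$, and $uv=0$, then
$v \in y \Ext^{i-d}(X,Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma \in \Ext^{d-1}(Y, \Omega^{d-1}Y)$ be the class of the
truncated minimal projective resolution of $Y$, with $\sigma = 1_Y$ if
$d=1$. By dimension shifting, $\phi_Y(y) = \varepsilon \sigma$ for
some extension
$$\varepsilon \colon 0 \to Y \xrightarrow{u} Z \to \Omega^{d-1}Y
\to 0.$$
Then (a) holds because $u \varepsilon = 0$. In (b), the long exact
sequence gives $v = \varepsilon w$ for some
$w \in \Ext^{i-1}(X, \Omega^{d-1}Y)$. Since projective modules are
injective and $i-d \ge 1$, dimension shifting in the second variable
gives $w = \sigma e$ for some $e \in \Ext^{i-d}(X,Y)$. Thus $v = ye$.
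\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{step}
Let $M$ be a module and $f \in \Ext^*(S,Y)$ a homogeneous class. Then
there are a module $Z$ and a homogeneous class $g \in \Ext^*(Y,Z)$
such that $g$ kills $M$ and $\cx f \le \cx (gf) + 1$.
\end{lemma}

\begin{proof}
Put $N = f \Ext^*(S,S)$, a graded $H$-submodule of $\Ext^*(S,Y)$. Let
$x_1, \dots, x_r$ be homogeneous elements of positive degree
generating the ideal $H^{\ge 1}$ (if this ideal is zero, take
$x_1 = 0 \in H^1$). The $H$-module
$$L = \Ext^*(Y,M) \oplus \left ( \Ext^*(S,Y) / N \right )$$
is Noetherian, so for each $j$ the kernels of the powers of $x_j$ on
$L$ stabilize. Choose $s \ge 1$ such that, for every $j$,
\begin{equation}\label{stable}
x_j^s \text{ annihilates every element of } L \text{ annihilated by a
power of } x_j.
\end{equation}
The ring $H/(x_1^s, \dots, x_r^s)$ is zero in high degrees and $N$ is
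finitely generated, so $N$ agrees with $x_1^sN + \cdots + x_r^sN$ in
high degrees. We can therefore pick $x$ among the $x_j$ such that
$V = x^sN$ satisfies $\gamma (V) = \gamma (N) = \cx f$. Let
$u \colon Y \to Z$ be the map given by Lemma \ref{cone} for
$y = x^{2s+1}$, and put
$$g = x^s u.$$

The class $g$ kills $M$. Indeed, for $\theta \in \Ext^*(Z,M)$, the
element $\theta u \in \Ext^*(Y,M)$ is annihilated by $x^{2s+1}$, by
Lemma \ref{cone}(a). Hence $\theta g = x^s \theta u = 0$ by
(\ref{stable}).

It remains to compare $V$ with its image $uV = gf \Ext^*(S,S)$. Let
$v \in V^i$ with $i > |y|$, and suppose that $uv=0$. By Lemma
\ref{cone}(b) we have $v = x^{2s+1}e$ for some $e \in \Ext^*(S,Y)$.
Since $v \in N$, condition (\ref{stable}) gives $x^s e \in N$, and so
$$v = x \cdot x^s ( x^s e ) \in xV.$$
The kernel of $V^i \to (uV)^i$ thus lies in $xV^{i-|x|}$, and we obtain
$$\ell_k (V^i) \le \ell_k ( V^{i-|x|} ) + \ell_k \left ( (uV)^i
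\right ) \quad \text{for } i > |y|.$$
Iterating, we see that $\ell_k (V^i)$ is at most a constant plus
$\sum_{j \le i} \ell_k ( (uV)^j )$. Consequently
$\gamma (V) \le \gamma (uV) + 1$, that is, $\cx f \le \cx (gf) + 1$.
\end{proof}

\begin{remark}
The exponent $s+1$ in place of $2s+1$ already makes $g$ a ghost; this
is the construction in \cite[Lemma 2.3]{Letz} and
\cite[Lemma 2.3]{Mifune}. The larger exponent, together with the
second summand of $L$, gives
$N \cap x^{2s+1} \Ext^*(S,Y) \subseteq x^{s+1}N$, which is the
Artin--Rees lemma for a principal ideal. The quotient
$x^sN/x^{s+1}N$ plays a role similar to that of the boundary of $x$ in
the elementary description of Krull dimension by Coquand and Lombardi
\cite{CoquandLombardi}.
\end{remark}

Bergh's theorem now follows by applying the lemma once for each layer.

\begin{theorem}\label{dimension}
Let $\La$ be a selfinjective Artin algebra satisfying
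\textup{\textbf{Fg}}. Then
$$\dim ( \stmod \La ) \ge \cx \La / \ra - 1.$$
\end{theorem}

\begin{proof}
Suppose that $\stmod \La = \langle M \rangle_n$; we must show that
$\cx S \le n$. Starting with $1_S$ and applying Lemma \ref{step} $n$
times, we obtain a product
$$f = g_n \cdots g_1 \in \Ext^*(S,Y)$$
of $n$ classes killing $M$, such that $\cx S \le \cx f + n$. By Lemma
\ref{ghost}, the class $f$ kills every module. In particular it kills
$Y$, so $H^i f = \phi_Y(H^i) f = 0$ for $i \gg 0$. The finitely
generated $H$-module $f \Ext^*(S,S)$ is then annihilated by $H^i$ for
$i \gg 0$, and hence is zero in high degrees. Thus $\cx f = 0$, and
$\cx S \le n$.
\end{proof}

Combining this with Proposition \ref{classical}, we recover
\cite[Theorem 3.2]{Bergh}.

\begin{theorem}\label{repdimbound}
Let $\La$ be a selfinjective Artin algebra satisfying
\textup{\textbf{Fg}}, and suppose that $\La$ is not semisimple. Then
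$$\cx \La / \ra + 1 \le \repdim \La \le \ell \ell ( \La ).$$
\end{theorem}

The lower bounds in \cite[Section 3]{Bergh} for the representation
dimension of group algebras, exterior algebras and Artin complete
intersections follow from this theorem exactly as they do there, by
verifying \textbf{Fg} and computing $\cx \La / \ra$.

\end{document}
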